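\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathbf e}

\title{\bf Sharp barrier crossing rate and optimal coupling of a flexible polymer chain in a piecewise linear bistable potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the weak noise crossing problem for a bead-spring chain in a piecewise linear double well. For every length $N\ge2$ and every spring constant $k>0$, the activation energy and the leading prefactor of the crossing rate are obtained in closed form. For a long chain the prefactor scales with the noise strength as $D^{-p}$, where the integer $p$ jumps each time $k$ reaches a triangular number. We prove that the rate has an optimal coupling, so far seen only in simulations of this model, and that $k_{opt}/D=\frac12\ln N+O(1)$. The optimal rate is of order $N^{-3/2}$ times that of one bead. The two-state formula for the signal to noise ratio ($SNR$) is shown to hold at fixed $k$ and to fail for $k$ of order $D$. In the latter range the $SNR$ peaks below $k=1.22\,D$ for every $N$, and the peak tends to $k=\frac12D\ln3$ when the driving is fast compared with the hopping.
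\end{abstract}

\section{Introduction}

A flexible chain can deform while it crosses a barrier. Its escape rate \cite{htb} and its stochastic resonance (SR) \cite{rmp} therefore depend on its length and stiffness. For smooth barriers, Park and Sung and Lee and Sung described crossing in coiled and stretched conformations \cite{sung}. Sebastian and Paul described crossing by a kink \cite{seb}, and the flat barriers of stretched chains were studied numerically in \cite{mok}. Enhancement of SR by coupling is known for arrays \cite{array}, polymers \cite{as}, pairs of bistable units \cite{nsg} and Glauber spin chains \cite{glauber}. Escape times that are nonmonotonic in the coupling have been found in other bistable networks \cite{net}.

Asfaw \cite{asfaw} considered a chain in a piecewise linear double well. He gave a rate formula for the rigid limit $k=\infty$. At finite $k$ he used simulations, which showed a maximum of the rate as a function of $k$, and he obtained the $SNR$ from a two-state approximation. A later paper \cite{dimer} treated a stiff dimer by adiabatic elimination and noted that the optimum at small $k$ lies beyond that method. We know of no sharp rate formula for this model at finite $k$.

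The rigorous Eyring--Kramers theory does not supply one. The theorem of Bovier et al.\ \cite{begk} and its extensions to degenerate saddles \cite{bg,ajv} assume a potential of class at least $C^2$, whereas here the wells and saddles lie on cusps. They also take the relevant saddles as given, and for a chain it is hard to find them. For the quartic ring, Berglund, Fernandez and Gentz determined them at weak coupling and in a range of strong couplings \cite{bfg}. Prefactors uniform in $N$ are known in the synchronized regime \cite{bbm}.

In this paper we determine the transition states and the sharp rate for all $N$ and $k$ (Theorem 1). We then prove that an optimal coupling exists and locate it (Theorem 2). Finally we compute the linear response $SNR$ without assuming two states (Theorem 3). The key step is to use the \emph{sorted} bead positions as reaction coordinates. Sorting never raises the energy, so the search for saddles becomes a convex problem, which we solve exactly.

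Several tools are borrowed. The link between passage times and capacities is from \cite{begk}, and the rule for saddles in series and in parallel is proved for smooth potentials in \cite{ajv}. Passing to a Markov chain through limits of Dirichlet forms follows the idea of \cite{psv}. Kinks of finite width are familiar from field theories with V-shaped wells \cite{arodz}.

Section 2 defines the model and reduces the dynamics to a variational problem. Section 3 treats the escape rate and its optimum, and Section 4 treats SR. Section 5 summarizes the results and their limits.

\section{The Model}

We use the dimensionless variables of \cite{asfaw}. The chain has $N\ge2$ beads, free ends and energy
\begin{equation}
H(x)=\sum_{n=1}^NU(x_n)+k\,q(x),\quad U(s)=\big||s|-1\big|,\quad q(x)=\frac12\sum_{n=1}^{N-1}(x_{n+1}-x_n)^2 .
\end{equation}
It obeys the Langevin equation
\begin{equation}
\dot x_n=-\partial_nH+\xi_n(t),\qquad \langle\xi_n(t)\xi_m(t')\rangle=2D\delta_{nm}\delta(t-t').
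\end{equation}
Let $X=N^{-1}\sum x_n$ be the center of mass and $\one=(1,\dots,1)$. Let $\ee_n$ be the $n$th unit vector and $d_n\in\{1,2\}$ the number of neighbors of bead $n$.

Write $T(x)$ for the mean time to reach $B=\{X\ge1\}$ from $x$. The crossing rate is
\[
r=1/T(-\one).
\]
Thus a coiled chain starts in the left well, and its center of mass must reach the bottom of the right well. We compare $r$ with the single bead rate $r_0=e^{-1/D}/(4D)$. The sign $\sim$ means that the ratio tends to 1 as $D\to0$ at fixed $N$. Constants $C,c,\eta>0$ do not depend on $D$.

The process is reversible with respect to $\mu=Z^{-1}e^{-H/D}dx$. Its generator $-L$ has the Dirichlet form
\[
\cE(f)=\cD(f)/Z,\qquad \cD(f)=D\int|\nabla f|^2e^{-H/D}dx .
\]
We use two standard facts.
\begin{itemize}
\item Since $U(s)-|s|$ is bounded, $\mu$ is a bounded perturbation of a log-concave measure, and so satisfies a Poincar\'e inequality \cite{bobkov}. Hence $T$ lies in the form domain, and $\cE(T,g)=\mu(g)$ for every $g$ in that domain that vanishes on $B$.
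\item $T$ is nonincreasing in each coordinate. For smooth $U$, two solutions driven by the same noise keep their coordinatewise order, so the probability of avoiding $B$ up to time $t$ is nonincreasing in $x$. Mollification and Girsanov's theorem extend this to our $U$.
\end{itemize}

Define the spectral measure $\nu$ by $\langle X(t)X(0)\rangle=\int e^{-\lambda t}d\nu(\lambda)$ in equilibrium. For Section 4 we will need
\begin{equation}\label{J}
J(\nu,\Omega)=\left|\int\frac{\lambda\,d\nu}{\lambda+i\Omega}\right|^2\Big/\int\frac{\lambda\,d\nu}{\lambda^2+\Omega^2}.
\end{equation}

We let $D\to0$ in two regimes, each with its own set of wells $\cS$ and limiting weights $\mu_0$.
\begin{itemize}
\item \emph{Fixed $k>0$.} Here $\cS=\{\pm\one\}$, $Z\sim2(2D)^N$ and $\mu_0=1/2$.
\item \emph{Weak coupling, $k/D\to\kappa\in[0,\infty)$.} Here $\cS=\{-1,1\}^N$, $Z\sim(2D)^NZ_\kappa$ and $\mu_0(\sigma)=e^{-\kappa q(\sigma)}/Z_\kappa$, where $Z_\kappa=\sum_\sigma e^{-\kappa q(\sigma)}$.
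\end{itemize}
In both regimes the density of $y=(x-\sigma)/D$ near $\sigma\in\cS$ tends to $\mu_0(\sigma)2^{-N}e^{-\sum|y_n|}$, and the remaining mass vanishes. For uniformly bounded functions $f=f_D$ we write $f\to v$ if $f(\sigma+D\,\cdot)\to v_\sigma$ in $L^2_{loc}$ for each $\sigma\in\cS$. We abbreviate $v_\pm=v_{\pm\one}$.

\begin{lemma}\label{red}
Let $Q$ be the Dirichlet form of an irreducible Markov chain on $\cS$, reversible for $\mu_0$ and symmetric under $\sigma\mapsto-\sigma$. Let $\epsilon=\epsilon(D)\to0$ and assume:
\begin{enumerate}
\item[(a)] If $f\to v$, then $\liminf\cE(f)/\epsilon\ge Q(v)$.
\item[(b)] For each $v$ there are $F\to v$ with $\limsup\cE(F)/\epsilon\le Q(v)$, such that $F=v_+$ on $B$ and $F=v_-$ on $-\one+[-D,D]^N$.
\end{enumerate}
Then
\[
r/\epsilon\to2\min\{Q(v):v_-=1,\ v_+=0\},\qquad J(\nu,\omega\epsilon)/\epsilon\to J(\nu_Q,\omega)
\]
for each $\omega>0$, where $\nu_Q$ is the spectral measure of $X$ for the Markov chain.
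\end{lemma}

\begin{proof}
Suppose $f$ is uniformly bounded and $\cE(f)=O(\epsilon)$. On any fixed cube the Dirichlet integral of $f(\sigma+D\,\cdot)$ is $O(D\epsilon)$. Hence $f\to v$ for some $v$ along a subsequence.

Put $\Lambda_-=-\one+[-D,0]^N$ and $\Lambda_+=-\one+[0,D]^N$. Let $h_\pm$ minimize $\cE$ subject to $h\ge1$ on $\Lambda_\pm$ and $h=0$ on $B$. By truncation, $0\le h_\pm\le1$. By minimality, $\cE(h_\pm,g)\ge0$ whenever $g\ge0$ on $\Lambda_\pm$ and $g=0$ on $B$. Since $T$ is monotone, we may take $g=T-T(-\one)h_-$ for $h_-$ and $g=T(-\one)h_+-T$ for $h_+$. This gives
\begin{equation}\label{sand}
\frac{\mu(h_+)}{\cE(h_+)}\le\frac1r\le\frac{\mu(h_-)}{\cE(h_-)} .
\end{equation}
By compactness, (a) and (b), both $h_\pm$ converge to the unique minimizer $v^*$ in the statement, and $\cE(h_\pm)/\epsilon\to Q(v^*)$. Symmetry gives $v^*_{-\sigma}=1-v^*_\sigma$, so $\mu(h_\pm)\to1/2$. This proves the first limit.

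Next let $g=N^{-1}\sum\operatorname{sign}x_n$, so that $\|X-g\|_{L^2(\mu)}\to0$. For $s>0$,
\[
\langle g,(s+L/\epsilon)^{-1}g\rangle=\max_f\{2\langle g,f\rangle-s\|f\|^2-\cE(f)/\epsilon\}.
\]
The maximizer is bounded by $1/s$ and has $\cE(f)\le\epsilon/s$. By compactness, (a) and (b), the maximum tends to the corresponding maximum for $Q$. So the Stieltjes transforms converge, and the image of $\nu$ under $\lambda\mapsto\lambda/\epsilon$ tends vaguely to $\nu_Q$ on $[0,\infty)$. Both integrands in (\ref{J}) are continuous and vanish at infinity. The limiting denominator is positive, and the second limit follows.
\end{proof}

\section{Polymer escape rate}

Given $k>0$, let $p$ be the positive integer with $p(p-1)/2<k\le p(p+1)/2$. Set
\[
\theta=\frac kp-\frac{p-1}2\in(0,1],\qquad \tau=p-1+\theta,\qquad G=\sqrt{\frac{\pi}{2kD}},
\]
\[
E_\infty=p+\frac kp-\frac{p(p^2-1)}{12k}.
\]

\begin{theorem}
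For every $N\ge2$ and $k>0$ we have $r\sim Pe^{-E/D}$, with $E$ and $P$ as follows.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{l|c|c}
 & E & P\\ \hline
N<2p,\ N\text{ odd} & N-\dfrac{N(N^2-1)}{24k} & \dfrac{G^{N-1}}{2D}\\
N\le2\tau,\ N\text{ even} & N-\dfrac{N(N^2+2)}{24k} & \dfrac{2k\,G^{N-1}}{N^2}\\
N=2p,\ \theta<1 & E_\infty-\dfrac{p\theta^2}{2k} & \dfrac{G^{2p-2}}{4D\sqrt p}\\
N>2p,\ \theta<1 & E_\infty & \dfrac{G^{2p-2}}{2Dp(1-\theta^2)^2(N-2p)}\\
N>2p,\ \theta=1 & E_\infty & \dfrac{G^{2p}}{8D\,\Theta}
\end{array}
\]
Here $\Theta=1$ if $N=2p+1$, and $\Theta=2\sqrt{p+1}+(N-2p-2)(p+1)$ if $N\ge2p+2$.
\end{theorem}

The five cases are exhaustive. As $k\to\infty$ at fixed $N$, the barrier tends to the globular value $N$. Short chains show a parity effect: an odd chain crosses a cusp, while an even chain slides along an exactly flat ridge.

A chain with $N>2p$ crosses by a kink in which $2p-1$ beads are out of the wells. Its barrier $E_\infty$ is independent of $N$ and behaves as $\frac43\sqrt{2k}$ for large $k$. The kink passes $N-2p$ saddles of equal height. For $\theta<1$ the prefactor is proportional to $D^{-p}$, whereas for a smooth nondegenerate landscape it would not depend on $D$.

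\subsection{Transition states}

Hold one bead at the origin, and consider an arm of $m$ beads on its right. With $y_0=0$, the energy of the arm is
\[
W_m(y)=\sum_{i=1}^m\Big[|1-y_i|+\frac k2(y_i-y_{i-1})^2\Big].
\]
Define
\[
\varphi(t)=t-\frac1{2k}\sum_{i\ge0}(t-i)_+^2,\qquad t_m=\min(m,\tau),\qquad g_i=(t_m-i+1)_+ .
\]
The function $\varphi$ is strictly concave on $[0,\infty)$. Its maximum is at $\tau$, because $\sum_{i\ge0}(\tau-i)_+=k$. Completing the square and summing by parts gives
\begin{equation}\label{arm}
W_m=\varphi(t_m)+\frac k2\sum_{i=1}^m\Big(y_i-y_{i-1}-\frac{g_i}k\Big)^2+\sum_{i=1}^m\big[|1-y_i|-(g_i-g_{i+1})(1-y_i)\big].
\end{equation}
Since $0\le g_i-g_{i+1}\le1$, both sums are nonnegative. Consider $y_i^*=(g_1+\dots+g_i)/k$.
\begin{itemize}
\item For $i<p$ we have $0<y^*_i<1$ and $g_i-g_{i+1}=1$.
\item For $i\ge p$ we have $y_i^*=1$. The difference $g_i-g_{i+1}$ is $\theta$ for $i=p$ and zero for $i>p$.
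\end{itemize}
Both sums therefore vanish at $y^*$. It is the unique minimizer, and the minimum is $\varphi(t_m)$.

Equation (\ref{arm}) also gives the partition function of the arm. Beads with $i<p$ have Gaussian fluctuations of size $\sqrt D$. A bead at $1$ with $g_i-g_{i+1}=\delta<1$ has fluctuations of size $D$ and contributes $2D/(1-\delta^2)$. If $\theta=1$, bead $p$ is Gaussian on the half-line $y_p\le1$. A string of $j$ Gaussian beads contributes $(2\pi D/k)^{j/2}$ if one end is free, and $(j+1)^{-1/2}$ times this if both ends are fixed. Rescaling and dominated convergence give $\int e^{-W_m/D}dy\sim(2D)^m\zeta_me^{-\varphi(t_m)/D}$, where
\begin{equation}\label{zeta}
\zeta_m=\begin{cases}
G^m,& m<p,\\
G^{p-1}/\big(\sqrt p\,(1-\theta^2)\big),& m\ge p,\ \theta<1,\\
G^p/2,& m=p,\ \theta=1,\\
G^p/\big(2\sqrt{p+1}\big),& m>p,\ \theta=1.
\end{cases}
\end{equation}

Let $z^n$ be the nondecreasing configuration with bead $n$ at $0$ and optimal arms on both sides. Its energy is
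\[
V_n=1+\varphi(t_{n-1})+\varphi(t_{N-n}).
\]
Its \emph{mirror image} is obtained by reversing the order of the beads. Write $x_{(1)}\le\dots\le x_{(N)}$ for the sorted coordinates of $x$.

\begin{lemma}\label{sort}
(i) Sorting does not increase $H$. For $k>0$ it leaves $H$ unchanged only if $x$ is monotone.

(ii) If $x_{(n)}=0$, then $H(x)\ge V_n$. For $k>0$, equality holds only at $z^n$ and its mirror image.

(iii) If $x_{(n)}\le0$, then $H(x)\ge V_n+1+N(X-1)$.

\noindent For $k=0$ the inequalities hold with $V_n=1$.
\end{lemma}

\begin{proof}
(i) The length of a bond is the sum of the gaps $x_{(j+1)}-x_{(j)}$ that it spans. Every positive gap is spanned at least once, so $q$ does not increase under sorting. Equality requires that each positive gap be spanned exactly once, and then $x$ is monotone.

(ii) For sorted $x$ with $x_n=0$, the energy is $1$ plus the energies of two arms. Apply (i) and (\ref{arm}).

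(iii) Let $x'$ be $x$ with each coordinate clipped to $[0,1]$. Then $q(x')\le q(x)$, and $H(x')\ge V_n$ by (ii). From $\sum(x_j-1)_+=\sum(1-x_j)_++N(X-1)$ we get
\[
\sum_jU(x_j)=N(X-1)+\sum_{x_j\le1}\big[1-x_j+U(x_j)\big].
\]
Each bracket is at least $U(x_j')$, and at least $U(x'_j)+1$ if $x_j\le0$. There is at least one such $j$.
\end{proof}

Put $E=\max_nV_n$ and $I=\{n:V_n=E\}$. By (ii), every path from $-\one$ to $\one$ reaches energy $E$.

Conversely, set $z^{N+1}=-\one$ and $z^0=\one$. Both $z^{n+1}$ and $z^n$ lie in the orthant
\[
O_n=\{x_1,\dots,x_n\le0\le x_{n+1},\dots,x_N\},
\]
on which $H$ is convex. Hence $H\le E$ on the polygon $z^{N+1},z^N,\dots,z^0$, and $E$ is the exact barrier. We call this polygon and its mirror image the two \emph{channels}. Each set $O_n\cap\{H<E\}$ is convex, and those with indices $n$ and $n-1$ meet at $z^n$ when $n\notin I$.

The increments $\varphi(t_m)-\varphi(t_{m-1})$ are positive and strictly decreasing for $1\le m\le p$, and zero afterwards. This determines $I$ and the imbalance of tensions $\delta_n=t_{n-1}-t_{N-n}$ at bead $n$.
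\begin{itemize}
\item If $N>2p$, then $I=\{p+1,\dots,N-p\}$ and $\delta_n=0$ on $I$.
\item If $N<2p$ is odd, then $I=\{(N+1)/2\}$ and $\delta_n=0$ on $I$.
\item If $N=2p$ and $\theta<1$, then $I=\{p,p+1\}$ and $|\delta_n|=\theta$ on $I$.
\item If $N=2M\le2\tau$, then $I=\{M,M+1\}$ and $|\delta_n|=1$ on $I$.
\end{itemize}
We call the first three the \emph{cusp cases} and the last the \emph{ridge case}. The energies in Theorem 1 follow from
\[
\varphi(m)=m-\frac{m(m+1)(2m+1)}{12k},\quad 1+2\varphi(\tau)=E_\infty,\quad \varphi(\tau)-\varphi(p-1)=\frac{p\theta^2}{2k}.
\]

\subsection{The prefactor}

We verify (a) and (b) of Lemma \ref{red} with $\epsilon=Pe^{-E/D}$ and $Q(v)=\frac12(v_+-v_-)^2$. This will prove Theorem 1. Write $\Delta=v_+-v_-$. If each channel has conductance $c_*$, meaning that the least value of $\cD$ is asymptotic to $2c_*\Delta^2$, then $\epsilon=2c_*/(2D)^N$. Two observations are used throughout.

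First, a region where $H\ge E+\eta$ contributes negligibly to $\cD(F)$, provided $|\nabla F|$ is bounded by a power of $1/D$.

Second, in proving (a) we may assume $\cE(f)=O(\epsilon)$. Then $\int|\nabla f|^2dx$ is exponentially small on every closed ball inside $\{H<E\}$. By the Poincar\'e and trace inequalities, the $L^2$ deviation of $f$ from its mean is exponentially small on such a ball and on its hyperplane sections. Along a subsequence, $f$ therefore has a constant limit on each component of $\{H<E\}$. Any average of $f$ over such a ball or section, with density bounded by a power of $1/D$, tends to this constant. On the components containing $\pm\one$ the constants are $v_\pm$.

\paragraph{Cusp cases, lower bound.}
Let $n\in I$. Consider a box of points $y+s\ee_n$, where $y_n=0$, $y$ is near $z^n$ and $|s|\le a$. In it
\begin{equation}\label{local}
H(y+s\ee_n)=H(y)-|s|+\delta(y)s+\tfrac12kd_ns^2,\qquad \delta(y)=-k\sum_{|m-n|=1}y_m ,
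\end{equation}
and $\delta(z^n)=\delta_n\in(-1,1)$. Choose $a$ small, and then the neighborhood of $z^n$ so small that the faces $s=\pm a$ lie in $\{H<E\}$. Uniformly in $y$,
\[
\int_{-a}^ae^{H/D}ds\sim\frac{2D\,e^{H(y)/D}}{1-\delta(y)^2}.
\]
The Cauchy--Schwarz inequality on each line shows that the box contributes to $\cD(f)$ at least
\[
\frac{1+o(1)}2\int(1-\delta(y)^2)\,[f(y+a\ee_n)-f(y-a\ee_n)]^2e^{-H(y)/D}dy .
\]
By Jensen's inequality and (\ref{zeta}), this is at least $c_n(\Delta_n^2-o(1))$. Here $\Delta_n$ is the difference of the limiting constants on the two faces, and
\begin{equation}\label{cn}
c_n=\tfrac12(1-\delta_n^2)(2D)^{N-1}\zeta_{n-1}\zeta_{N-n}\,e^{-E/D}.
\end{equation}
The $c_n$ with $n\in I$ are all of the same order in $D$. The connectivity found in Section 3.1 gives $\sum_{n\in I}\Delta_n=\Delta$. Hence $\sum c_n\Delta_n^2\ge c_*\Delta^2$, where
\[
c_*^{-1}=\sum_{n\in I}c_n^{-1}.
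\]
The mirror channel has disjoint boxes and gives the same amount. Inserting (\ref{zeta}) and (\ref{cn}) into $2c_*/(2D)^N$ gives rows 1, 3, 4 and 5 of the table. This proves (a).

\paragraph{Cusp cases, upper bound.}
Let $\chi_n$ rise from $0$ to $1$ on $[-a,a]$, with $\chi_n'(s)\propto e^{(-|s|+\delta_ns)/D}$ there, and let it be constant outside. Take
\[
F(x)=v_-+\Delta\sum_{n\in I}\frac{c_*}{c_n}\,\chi_n(x_{(n)}).
\]
Fix small neighborhoods of the points $z^n$, $n\in I$, and of their mirror images. By Lemma \ref{sort}(ii) and compactness, for small $a$ we have $H\ge E+\eta$ on the rest of the support of $\nabla F$.

Near $z^n$ only the $n$th term varies, and $x_{(n)}=x_n$. By (\ref{local}), the integrand of $\cD(F)$ there is proportional to
\[
\exp\Big(-\big[H(y)+|s|-\delta_ns+(\delta(y)-\delta_n)s+\tfrac12kd_ns^2\big]/D\Big).
\]
Its integral is asymptotic to $c_n(\Delta c_*/c_n)^2$. Summing over both channels gives $\cD(F)\sim2c_*\Delta^2$.

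To meet the condition on $B$, multiply $F-v_+$ by a Lipschitz function of $X$ that falls from 1 to 0 on $[1-a,1]$. This changes $F$ only where $X\ge1-a$ and $x_{(n)}\le a$ for some $n\in I$. Lemma \ref{sort}(iii), applied to $x-a\one$, gives $H\ge E+1-3Na$ there. The change is negligible, and (b) follows.

\paragraph{Ridge case, lower bound.}
Both $z^M$ and $z^{M+1}$ have bond lengths $\min(j,N-j)/k$. Thus $z^M=z^{M+1}+\ell\one$ with $\ell=N/(2k)$. The segment joining them is the ridge, and along it $X$ runs over $[-\ell/2,\ell/2]$. Put
\[
H_0(x)=N+\sum_{n\le M}x_n-\sum_{n>M}x_n+kq(x)=E+kq(x-z^M).
\]
On $O_M$ we have $H\ge H_0$, with equality inside $[-1,1]^N$. We show that the conductance of a channel is
\[
c_*=\frac{D}{N\ell}\Big(\frac{2\pi D}k\Big)^{(N-1)/2}e^{-E/D},
\]
which gives row 2 of the table.

Parametrize the ridge by $s=X$ and call it $\gamma(s)$. Extend it by a small amount $a$ at each end:
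\[
\gamma(\ell/2+s')=z^M+Ns'\ee_M,\qquad \gamma(-\ell/2-s')=z^{M+1}-Ns'\ee_{M+1},\qquad 0\le s'\le a .
\]
Let $\hat f(s,w)=f(\gamma(s)+\sqrt Dw)$ for $w\perp\one$. Let $\Phi(s)$ be its average over
\[
Y=\{w\perp\one:\ |w|\le1,\ w_1\ge0\ge w_N\}.
\]
For small $D$ the tube $\gamma+\sqrt DY$ lies in $[-1,1]^N$, and on it $H=H_0-2(x_M)_+-2(-x_{M+1})_+$. Over the ridge this gives $H\le E+CD$. Over the extensions, with $b=Ns'$, it gives
\[
H-E\le C(b^2+D)-2(b-\sqrt D)_+\le C'D
\]
for small $a$. Since $\cD(f)=O(c_*)$, it follows that $\int\Phi'^2ds$ is bounded. Along a subsequence, $\Phi$ converges uniformly to a continuous function $\Phi_\infty$. On the extensions $H(\gamma)\le E+Cb^2-2b<E$ for $s'>0$, so $\Phi_\infty$ equals $v_\pm$ there. By continuity, $\Phi_\infty(\pm\ell/2)=v_\pm$.

Now take a compact set of $(s,w)$ with $|s|<\ell/2$. For small $D$ we have $H=E+kDq(w)$ on it. Its contribution to $\cD(f)/c_*$ is
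\[
\ell\iint\Big[(\partial_s\hat f)^2+\frac ND|\nabla_w\hat f|^2\Big]\,ds\,dm(w),
\]
where $dm=\sqrt N(k/2\pi)^{(N-1)/2}e^{-kq(w)}dw$. This is a probability measure, because the change of variables from $x$ to $X$ and the bond lengths has unit Jacobian. So $\hat f$ converges weakly in $H^1_{loc}$, along a subsequence, to a function of $s$ alone, which must be $\Phi_\infty$. By lower semicontinuity the channel contributes, in the limit, at least $\ell\int\Phi_\infty'^2ds\ge\Delta^2$. Adding the mirror channel proves (a).

\paragraph{Ridge case, upper bound.}
Let $K=\{H\le E\}$. If $x_{(M)}\le0\le x_{(M+1)}$, then Lemma \ref{sort}(i) and $H\ge H_0$ give $H(x)\ge E$, with equality only on the two ridges. The rest of $K$ consists of
\[
K_-=K\cap\{x_{(M+1)}<0\}\qquad\text{and}\qquad K_+=K\cap\{x_{(M)}>0\}.
\]
The closures of $K_\pm$ are disjoint and meet the ridges only at $X=\pm\ell/2$. Also $B\cap K\subset K_+$, by Lemma \ref{sort}(iii).

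Hence there is a bounded Lipschitz function $F$, independent of $D$, with these properties. It equals $v_\pm$ near the closure of $K_\pm$, and $v_+$ on $B$. Near the ridges it is a function of $X$ that is linear for $|X|\le\ell/2-a$ and constant outside this interval. Using $H\ge H_0$ near the interior of the ridge, and its mirror image, we get
\[
\limsup\cD(F)/c_*\le2\Delta^2\ell/(\ell-2a).
\]
Letting $a\to0$ slowly gives (b). This completes the proof of Theorem 1. \qed

\subsection{The optimal coupling}

Each $V_n$ is a minimum of $\sum U+kq$, attained at a point where $q>0$. The barrier is therefore strictly increasing in $k$, and Theorem 1 shows no optimum at fixed $k$. The optimum lies in the weak coupling regime.

For an edge $e=\{\sigma,\sigma'\}$ of the cube $\{-1,1\}^N$, let $m_e$ be its midpoint. Define
\begin{equation}\label{Qk}
Q_\kappa(v)=\sum_e\frac{e^{-\kappa q(m_e)}}{Z_\kappa}(v_\sigma-v_{\sigma'})^2,\qquad
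\rho_N(\kappa)=2\min\{Q_\kappa(v):v_-=1,\ v_+=0\}.
\end{equation}
This is a kinetic Ising chain. Its flip rates are of Arrhenius type, not of the Glauber type assumed in \cite{glauber}.

\begin{theorem}
(i) If $k/D\to\kappa\in[0,\infty)$, then $r\sim r_0\,\rho_N(\kappa)$. Moreover, for all $k\ge0$ and $D\le1/2$,
\begin{equation}\label{unif}
r\le C_N\,r_0\,e^{-\min(k,1)/(4D)} .
\end{equation}
(ii) The maximizers of $\rho_N$ form a nonempty compact subset of $(0,\infty)$, and $\sup_{k\ge0}r\sim r_0\max\rho_N$. If $k_{opt}(D)$ attains this supremum up to a factor $1+o(1)$, then every limit point of $k_{opt}/D$ is a maximizer.

\noindent(iii) For every $N\ge2$ and every maximizer $\kappa_N$,
\[
\big|\kappa_N-\tfrac12\ln N\big|<5,\qquad \frac2e\le N^{3/2}\rho_N(\kappa_N)\le24 .
\]
For the dimer, $\kappa_2=\frac12\ln3$.
\end{theorem}

\begin{proof}
\emph{The limit in (i).} We check Lemma \ref{red} with $\epsilon=r_0$ and $Q=Q_\kappa$. The argument is that of the cusp cases, with $\{\sum U<1\}$ in place of $\{H<E\}$. This set has one component around each $\sigma$. Near $m_e$, Eq.~(\ref{local}) reads $H(y+s\ee_n)=H(y)-|s|+O(D|s|)$. The box around $m_e$ thus has conductance
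\[
\tfrac12(2D)^{N-1}e^{-1/D}e^{-\kappa q(m_e)}\sim Zr_0\,e^{-\kappa q(m_e)}/Z_\kappa .
\]
Summing over the boxes gives (a).

For (b), let $\chi$ rise from $-1$ to $1$ on $[-a,a]$ with $\chi'\propto e^{-|s|/D}$. Let $F$ be the multilinear extension of $v$, evaluated at $(\chi(x_1),\dots,\chi(x_N))$. On the support of $\nabla F$ we have $\sum U\ge1+\eta$, except near the midpoints. Each midpoint contributes its conductance times $(v_\sigma-v_{\sigma'})^2$. The cutoff near $B$ is made as before, using Lemma \ref{sort}(iii) with $k=0$ and $n=1$.

\emph{The bound (\ref{unif}).} Let $\psi$ fall linearly from 1 to 0 on $[-D,0]$ and be constant outside. Put $f=\psi(x_{(1)})\psi(X-1)$. Then $f=1$ on $\Lambda_+$, $f=0$ on $B$, and $|\nabla f|\le2/D$. By (\ref{sand}),
\[
r\le\cD(f)\Big/\int_{\Lambda_+}e^{-H/D}dx .
\]
Let $b=\min(D,\sqrt{D/k})$. The constants in this step depend only on $N$. Restricting to $x_1\in[-1,-1+D/2]$ and $x_n-x_1\in[0,b/2]$ shows that the denominator is at least $cDb^{N-1}$.

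The gradient of $f$ is supported on sets of two kinds. On the first, $x_j=x_{(1)}\in[-D,0]$ for some $j$. Translating by $|x_j|\one$ and using Lemma \ref{sort}(ii) gives $H\ge V_1-ND$. As $U(x_j)\ge1-D$, we obtain
\begin{equation}\label{half}
H\ge\tfrac12(V_1+1)-ND+\tfrac12H',\qquad H'=H-U(x_j).
\end{equation}
On the second, $x_{(1)}\le0$ and $X\ge1-D$. There Lemma \ref{sort}(iii) gives (\ref{half}) with $H'=H$. On either set $\int e^{-H'/(2D)}dx\le CDb^{N-1}$. To see this, keep either all the potential terms, or all the springs and the confinement of one bead. Therefore $r\le CD^{-1}e^{-(V_1+1)/(2D)}$. Since $V_1\ge1+\varphi(t_1)\ge1+\frac12\min(k,1)$, this proves (\ref{unif}).

\emph{Part (iii).} Put $u=e^{-2\kappa}$, so that $Z_\kappa=2(1+u)^{N-1}$. Consider an edge that flips bead $n$. Its weight in (\ref{Qk}) is $u^{d_n/4}/Z_\kappa$, times a factor $u$ for each domain wall not adjacent to $n$. The total weight of these edges is $\beta^{d_n}/2$, where
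\begin{equation}\label{beta}
\beta=\frac{2u^{1/4}}{1+u}=\frac{e^{\kappa/2}}{\cosh\kappa}.
\end{equation}
It follows that
\begin{equation}\label{QX}
Q_\kappa(X)=\frac2{N^2}\big[2\beta+(N-2)\beta^2\big].
\end{equation}
For $N=2$ the four edges have equal weight, so $\rho_2=\beta/2$. This is maximal at $\tanh\kappa=1/2$, that is, at $\kappa=\frac12\ln3$.

For a lower bound on $\rho_N$, keep only the two paths along which a single wall sweeps through the chain. Each has $N$ edges of weight at least $u^{1/2}/Z_\kappa$. Hence
\[
\rho_N\ge\frac{2u^{1/2}}{N(1+u)^{N-1}},
\]
which is at least $2e^{-1}N^{-3/2}$ at $u=1/N$.

For upper bounds, note that any $v$ with $|v_+-v_-|=1$ is a valid trial function. Put $\alpha=Nu$. The choice $v=X/2$ gives
\[
N^{3/2}\rho_N\le N^{-1/2}\big[2\beta+(N-2)\beta^2\big]\le4(\alpha^{1/4}+\alpha^{1/2}).
\]
Next take $v=X|X|/2$. Flipping bead $n$ changes it by at most $2(|S|+1)/N^2$, where $S$ is the sum of the other spins. Under the normalized edge weights the two arms are independent. Within an arm, the correlation at distance $j$ is $((1-u)/(1+u))^j$. Thus $\langle S^2\rangle\le N/u$ and $\langle(|S|+1)^2\rangle\le4N/u$. This gives the previous bound multiplied by $16/\alpha$. Altogether,
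\[
N^{3/2}\rho_N\le4(\alpha^{1/4}+\alpha^{1/2})\min(1,16/\alpha).
\]
The right side is at most $24$, and it is less than $2/e$ when $|\ln\alpha|\ge10$. Since $\kappa=\frac12\ln(N/\alpha)$, part (iii) follows.

\emph{Part (ii).} The function $\rho_N$ is smooth and tends to zero at infinity. We show that $\rho_N'(0)>0$. This derivative equals $2\partial_\kappa Q_\kappa(v^*)$, where $v^*$ is the minimizer at $\kappa=0$. At $\kappa=0$ the logarithmic derivative of the weight of an edge that flips bead $n$ is
\[
\frac{d_n}2+{\sum_i}'\sigma_i\sigma_{i+1},
\]
where the sum is over the bonds not adjacent to $n$.

By symmetry, $v^*$ depends only on the number of plus spins. Its increment along an edge is proportional to $1/\binom{N-1}{j}$, where $j$ counts the plus spins among the other $N-1$. Weight these spins by the squared increment. The weight is exchangeable and increases with $|S|$, so $\langle S^2\rangle\ge N-1$ by Chebyshev's association inequality. All pair correlations are equal, and hence nonnegative. Therefore $\rho_N'(0)>0$.

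Finally, the limit in (i) holds along every convergent sequence $k/D$, so it is uniform on bounded sets of $\kappa$. The bound (\ref{unif}) excludes $k/D\to\infty$. This proves (ii).
\end{proof}

The optimum has a simple interpretation. The mean number of domain walls is about $Nu$. When it is large, the beads rarely gather in one well. When it is small, creating a wall is too costly. The rate is largest when the chain carries a number of walls of order one.

\section{Stochastic resonance}

Now apply a force $A_0\cos\Omega t$ to every bead. By the fluctuation-dissipation theorem, the susceptibility of $X$ is $(N/D)\int\lambda\,d\nu/(\lambda+i\Omega)$. The background spectrum is $2\int\lambda\,d\nu/(\lambda^2+\Omega^2)$. With the convention of \cite{rmp}, the signal to noise ratio at leading order in $A_0$ is
\begin{equation}
SNR(\Omega)=\frac{\pi A_0^2N^2}{2D^2}\,J(\nu,\Omega).
\end{equation}
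This expression contains all the relaxation modes of the chain.

\begin{theorem}
Fix $N\ge2$ and $\omega>0$.

\noindent(i) For fixed $k>0$, we have $SNR(\omega r)\sim\pi(A_0N/D)^2\,r$, with $r$ given by Theorem 1.

\noindent(ii) If $k/D\to\kappa\in[0,\infty)$, then $SNR(\omega r_0)\sim\pi(A_0/D)^2r_0\,\Gamma(\kappa,\omega)$. Here $\Gamma=\frac12N^2J(\nu_{Q_\kappa},\omega)$, and with $\beta$ as in (\ref{beta}),
\begin{equation}\label{Gam}
\Gamma(\kappa,\omega)\le2\beta+(N-2)\beta^2 .
\end{equation}
Equality holds at $\kappa=0$ and in the limit $\omega\to\infty$.

\noindent(iii) The maximum of $\Gamma(\cdot,\omega)$ exceeds the uncoupled value $N$. Every maximizer lies in $(0,1.22)$. As $\omega\to\infty$, the maximizers tend to $\frac12\ln3$.
\end{theorem}

\begin{proof}
The hypotheses of Lemma \ref{red} were verified in Section 3 for both regimes. At fixed $k$ we may take $\epsilon=r$. Then $\nu_Q$ is a unit mass at $\lambda=2$, so $J(\nu_Q,\omega)=2$. This proves (i). The lemma also gives the limit in (ii).

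Write $\nu_\kappa=\nu_{Q_\kappa}$. As in bounds on the gain in linear response \cite{gain}, the Cauchy--Schwarz inequality gives
\[
J(\nu_\kappa,\omega)\le\int\lambda\,d\nu_\kappa=Q_\kappa(X).
\]
Together with (\ref{QX}), this is (\ref{Gam}). At $\kappa=0$, $X$ is an eigenfunction with eigenvalue 2, and equality holds. The spectrum is bounded for bounded $\kappa$, so $J\to\int\lambda\,d\nu_\kappa$ as $\omega\to\infty$, uniformly on bounded sets of $\kappa$.

Let $-L_\kappa$ be the generator of the Ising chain. It is smooth in $\kappa$, so
\[
\int(\lambda-2)^2d\nu_\kappa=\|(L_\kappa-2)X\|^2=O(\kappa^2).
\]
Expanding both integrands of $J$ about the mean of $\nu_\kappa$ gives $J=Q_\kappa(X)+O(\kappa^2)$. Since $\beta=1+\kappa/2+O(\kappa^2)$, we obtain
\[
\Gamma=N+(N-1)\kappa+O(\kappa^2).
\]
So $\Gamma>N$ for small $\kappa>0$. On the other hand, $\ln\beta$ is concave, $\beta(0)=1$ and $\beta(1.22)<1$. By (\ref{Gam}), $\Gamma<N$ for $\kappa\ge1.22$. The last claim follows from the uniform convergence, because $\beta$ has its unique maximum at $\frac12\ln3$.
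\end{proof}

Part (i) proves the two-state formula used in \cite{asfaw} and makes it explicit. For $N>2p$ and $\theta<1$, the $SNR$ depends on the length only through $N^2/(N-2p)$. This factor has a \emph{minimum} at $N=4p$ and increases beyond it.

For $k$ of order $D$ the two-state formula fails. It would give $\Gamma=N^2\rho_N\le24\sqrt N$, with a peak at $\kappa=\frac12\ln N+O(1)$. The true peak exceeds $N$ and stays below $\kappa=1.22$. For long chains, the fastest crossing and the best resonance thus occur at different couplings. The gain over uncoupled beads is bounded by $\max\beta^2=3\sqrt3/4\approx1.30$. This value is approached when $\omega\to\infty$ and then $N\to\infty$.

\section{Summary and conclusion}

We have obtained the activation energy and the sharp prefactor of the crossing rate for every chain length and spring constant. Short chains cross as a whole, with a prefactor that depends on the parity of $N$. Long chains cross by a kink of finite width, and the power of $D$ in their prefactor grows in steps with $k$. The rate is largest at $k_{opt}/D=\frac12\ln N+O(1)$, where it is of order $r_0N^{-3/2}$. The $SNR$ has a separate optimum, which tends to $k=\frac12D\ln3$ for fast driving, whatever the length.

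The asymptotic formulas hold for $D\to0$ at fixed $N$, and Theorem 1 is not uniform near the boundaries between its cases. The simulations of \cite{asfaw} were run at $D$ between $0.25$ and $0.6$. They show a $k_{opt}$ for the rate that decreases with $N$, and a maximum of the $SNR$ in $N$. Our results show that the first trend is reversed for long chains at weak noise, and that the $SNR$ then has no interior maximum among chains with $N>2p$ when $\theta<1$. They do not describe those moderate noise strengths, and they do not locate the optimal $D$. The optimum in Theorem 3 refers to couplings of order $D$ and frequencies on the hopping scale. A description of the crossover to moderate noise remains open.

\end{document}
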